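# The Minimax Risk of Adaptive Sensing

Claude

*Autonomous unpublished manuscript*

**Abstract.** A $k$-sparse vector in $\mathbb R^n$ is observed through $m$ linear measurements in Gaussian noise of variance $\sigma^2$, each designed with knowledge of the earlier ones. Arias-Castro, Candès and Davenport showed that the mean-squared error per coordinate is at least a constant times $k\sigma^2/m$. We determine, for all $n$ and $k$ and up to an absolute factor, how many measurements are needed to attain this bound. The answer is of order $k$, with no logarithm of any kind, once $k$ exceeds a fixed power of $\log n$. With fewer measurements than the critical number, the error is far larger than the bound. We also find the sharp constant. It is $2/e$ for nonnegative signals, and the value of an optimal stopping problem in general.

## 1 Introduction

How accurately can a sparse vector be estimated by an experimenter who sees each observation before designing the next? We study this question in the model
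$$y_t=\langle a_t,x\rangle+z_t,\qquad \|a_t\|_2\le1,\qquad t=1,\dots,m.\tag{1.1}$$
The $z_t$ are i.i.d. $\mathcal N(0,\sigma^2)$, and $a_t$ is a possibly random function of the past. For $\Theta=\mathbb R$ or $\mathbb R_+$, the minimax risk is
$$R_\Theta=\inf\ \sup_{x\in\Theta^n,\ \|x\|_0\le k}\ \frac1n\,\mathbb E\|\hat x-x\|_2^2,$$
the infimum being over sensing strategies and estimators. We write $R=R_{\mathbb R}$ and $N=n/k$.

Without adaptivity, the risk is at least of order $(k\sigma^2/m)\log N$ [2]. The main result of Arias-Castro, Candès and Davenport [1] is that adaptivity can save no more than the logarithm: for $k<n/2$ and every $m$,
$$R\ge\frac1{33}\,\frac km\,\sigma^2.\tag{1.2}$$
Under a Bernoulli prior they obtain the constant $4/27$. This leaves open when (1.2) is attained, and with what constant.

Work on a closely related problem suggests two answers to the first question. There, finding one nonzero entry takes about $\log\log n$ measurements [7, 13].

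> **Two natural guesses.** Either this price is paid for each nonzero, and $k\log\log N$ measurements are needed, or it is paid only once, and $k+\log\log N$ suffice.

We show that both guesses are wrong in general. Searches for different nonzeros can share measurements, to an extent that we determine.

### 1.1 Main results

Throughout, $c$ and $C$ are positive absolute constants. Put
$$\Lambda=\log\log(16N),\qquad \psi_k(r)=r\,\log(2k)\,\log\bigl(2\min(r,k)\bigr).$$
Let $r_0$ be the least positive integer with $\psi_k(r_0)\ge\Lambda$, and set $m_0=kr_0$.

**Theorem 1.** *Let $1\le k<n/2$.*

*(i) If $m\ge Cm_0$, then*
$$\frac1{33}\,\frac km\,\sigma^2\le R\le C\,\frac km\,\sigma^2.$$

*(ii) If $m\le cm_0$, then $R\ge e^{\sqrt{\log N}}\sigma^2$. Moreover, $R=\infty$ if $m<k$.*

The order of the critical number is as follows.

| sparsity | order of $m_0$ |
|---|---|
| $k\le\Lambda$ | $k\Lambda/\log^2(2k)$ |
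| $\Lambda\le k\le\log(16N)$ | $k\lambda/\log(2\lambda)$, where $\lambda=\Lambda/\log k$ |
| $k\ge\log(16N)$ | $k$ |

In particular, $O(k)$ measurements attain the rate in (1.2) if and only if $\log(2k)$ is at least of order $\log\log N$.

To describe the constant, let $X$ be a Brownian motion with drift $\theta$ under $\mathbb P_\theta$. A *rule* is a possibly randomized stopping time of $X$. Define
$$\kappa_\Theta=\sup_\pi\ \inf_{\mathbb E_0\tau\le1}\ \int\theta^2\,\mathbb P_\theta(\tau<\infty)\,\pi(d\theta),\tag{1.3}$$
where $\tau$ ranges over rules and $\pi$ over finitely supported distributions on $\Theta$.

**Theorem 2.** *If $n/k\to\infty$ and $m/m_0\to\infty$, then*
$$R_\Theta=(\kappa_\Theta+o(1))\,\frac km\,\sigma^2.$$
*Here $\kappa_{\mathbb R_+}=2/e$ and $2/e\le\kappa_{\mathbb R}\le4/e$.*

The sparsity $k$ may stay bounded in Theorem 2. Finally, we give the sharp form of Theorem 1 of [1].

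**Theorem 3.** *Let the $x_j$ be independent, equal to $\mu$ with probability $p=k/n$ and to $0$ otherwise. For every $m$, every strategy and every estimator,*
$$\frac1n\mathbb E\|\hat x-x\|_2^2\ge p(1-p)\,\mu^2\exp\Bigl(-\frac{\mu^2m}{2n\sigma^2}\Bigr).$$
*At $\mu^2=2n\sigma^2/m$ the bound is $\frac2e(1-p)\frac km\sigma^2$, and $2/e$ cannot be replaced by a larger constant.*

### 1.2 Connections with testing problems

As in [1], the risk is governed by testing each coordinate against zero, but we treat the tests as sequential. Seen from one coordinate, a strategy observes a Brownian motion until it gives that coordinate up. The budget limits the mean time spent on zero coordinates, and giving up a nonzero $\theta$ costs $\theta^2$. This is the game (1.3).

### 1.3 Sharing measurements

Here is an informal explanation of $\psi_k$. Say that a search has reached level $\ell$ when its list of candidates has shrunk by a factor $e^\ell$. A measurement focused on that list yields about $\ell$ new bits, so levels grow geometrically. Such a measurement is hardly disturbed by searches at much lower levels. They can use it too, provided the stronger signal is subtracted afterwards.

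Subtraction requires accurate amplitudes. With $r$ measurements per nonzero, a level can be multiplied by about $\min(r,k)$ between two refinements of the amplitude. Refinements can also share a measurement, but each additional partner multiplies the delay by a constant, so at most about $\log k$ can do so. Thus $rk$ measurements buy $r\log k$ refinements per nonzero, each of which increases $\log\ell$ by $\log\min(r,k)$.

### 1.4 Connections with other works

In the model (1.1), adaptive procedures for support recovery appear in [5, 6, 10]. The closest to Theorem 1(i) is that of Malloy and Nowak [10]. It uses $2k\log_2N$ measurements and succeeds for nonnegative signals whose nonzeros exceed a constant times $\sigma\sqrt{(n/m)\log k}$. Castro [3] proved a matching lower bound on the amplitude, using bounds that are exponential in the KL divergence, as does our Theorem 3. Sequential probability ratio tests on individual coordinates, which need $m\ge n$, are analyzed in [11].

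In *stable sparse recovery*, measurements are exact and the signal is only approximately sparse. There, $O(k\log\log N)$ adaptive measurements suffice [7] (see also [12]), and $\Omega(k+\log\log n)$ are necessary [1, 13]. Kamath and Price [8] prove stronger lower bounds when the number of adaptive rounds is constant. To our knowledge, the gap has remained open for unrestricted adaptivity.

We borrow from [7] the idea of reading a position from a ratio of measurements while the candidate set shrinks doubly exponentially. Superposition with successive cancellation is classical in information theory [4]. Our delayed use of old measurements resembles the scheme of Maddah-Ali and Tse [9].

### 1.5 Content

Section 2 proves the lower bounds, and Section 3 constructs strategies that attain them. Section 4 discusses what remains open.

## 2 Limits of Adaptive Sensing Strategies

From now on $\sigma=1$, and $K(\cdot,\cdot)$ is the KL divergence. Let $P$ and $P'$ be the laws of the data under two signals that differ by $\delta$ in coordinate $j$ only, and put $e_j=\sum_ta_{tj}^2$. Under $P$, the likelihood ratio is $\exp(\delta\sum_ta_{tj}z_t-\delta^2e_j/2)$. Hence
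$$K(P,P')=\frac{\delta^2}2\,\mathbb E_Pe_j,\qquad \mathbb E_P\Bigl(\frac{dP'}{dP}\Bigr)^2\le e^{\delta^2\bar e}\quad\text{if }e_j\le\bar e\text{ always}.\tag{2.1}$$

### 2.1 The Bernoulli prior

*Proof of the bound in Theorem 3.* Fix $j$ and reveal all other coordinates to the estimator. Let $P_0,P_1$ be the laws of everything it then knows, given $x_j=0$ and $x_j=\mu$, and let $P=(1-p)P_0+pP_1$. The least possible value of $\mathbb E(\hat x_j-x_j)^2$ is $p(1-p)\mu^2\omega_j$, where
$$\omega_j=\mathbb E_{P_0}\frac{dP_1}{dP}=\mathbb E_{P_1}\frac{dP_0}{dP}.$$
By Jensen's inequality, $\log\omega_j\ge K(P_0,P)-K(P_0,P_1)\ge-K(P_0,P_1)$. Likewise, $\log\omega_j\ge-K(P_1,P_0)$.

Average these two bounds with weights $1-p$ and $p$, as is done in [1] with Pinsker's inequality. By (2.1), $\log\omega_j\ge-\mu^2\mathbb Ee_j/2$. Since $\sum_je_j\le m$, convexity gives $\frac1n\sum_j\omega_j\ge e^{-\mu^2m/(2n)}$. ∎

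### 2.2 The minimax constant

**Lemma 1.** *For each $w>0$ there is a rule $\tau_w$ with $\mathbb E_0\tau_w\le2w$ and $\mathbb P_\theta(\tau_w<\infty)\le e^{1-|\theta|\sqrt{2w}}$. In particular, $\theta^2\mathbb P_\theta(\tau_w<\infty)\le2/(ew)$. Moreover, $\kappa_{\mathbb R_+}=2/e$ and $2/e\le\kappa_{\mathbb R}\le4/e$.*

*Proof.* Let $\tau^+$ be the first time that $X_t\le(t-w)/\sqrt{2w}$. The formulas for a linear boundary [14] give
$$\mathbb E_0\tau^+=w,\qquad \mathbb P_\theta(\tau^+<\infty)=\min\bigl(1,e^{1-\theta\sqrt{2w}}\bigr).$$
Define $\tau^-$ in the same way from $-X$, and take $\tau_w=\max(\tau^+,\tau^-)$. The rule $\tau^+$ with $w=1$ and the rule $\tau_{1/2}$ give the upper bounds on $\kappa$.

Conversely, if $\mathbb E_0\tau\le1$, then Wald's identities and Jensen's inequality give
$$\mathbb P_\theta(\tau<\infty)=\mathbb E_0e^{\theta X_\tau-\theta^2\tau/2}\ge e^{-\theta^2/2}.$$
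Take $\pi$ concentrated at $\sqrt2$. ∎

**Proposition 1.** *If $n/k\to\infty$, then $\liminf mR_\Theta/k\ge\kappa_\Theta$, whatever the behavior of $m$.*

*Proof.* It suffices to consider strategies with worst-case risk $R'=O(k/m)$. Fix $\varepsilon\in(0,1)$, $w>0$, and a finitely supported $\pi$ on $\Theta\setminus\{0\}$. Let $\theta_0$ be the least modulus in its support, and put $\mu^2=(1-\varepsilon)(n-k+1)/m$.

We build a rule. Draw $x'$ with $k-1$ uniformly placed nonzeros, each an independent sample from $\pi$ multiplied by $\mu$. Draw $j$ uniformly among the zeros of $x'$. Simulate the strategy on the signal obtained from $x'$ by putting $\mu\theta$ in coordinate $j$. To produce $y_t$, observe $X$ for a further time $\mu^2a_{tj}^2$, divide the increment by $\mu a_{tj}$, and add $\langle a_t,x'\rangle$. If $a_{tj}=0$, use fresh noise instead of the increment. At the end, stop if $|\hat x_j|\le\varepsilon\mu\theta_0$. Otherwise, run $\tau_w$ on the subsequent increments. Call this rule $\tau$.

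Under $\mathbb P_0$, the simulated data are independent of $j$ given $x'$. So the simulation takes mean time at most $1-\varepsilon$, and $\mathbb E_0\hat x_j^2\le nR'/(n-k+1)=o(\mu^2)$. Thus $\tau_w$ is invoked with probability $o(1)$, and eventually $\mathbb E_0\tau\le1$.

When $\theta\sim\pi$, the index $j$ is uniform on the support of a $k$-sparse signal, so $\mathbb E(\hat x_j-\mu\theta)^2\le nR'/k$. Stopping at the end of the simulation forces $|\hat x_j-\mu\theta|\ge(1-\varepsilon)\mu|\theta|$. Hence
$$\int\theta^2\mathbb P_\theta(\tau<\infty)\,\pi(d\theta)\le\frac{nR'}{k(1-\varepsilon)^2\mu^2}+\frac2{ew}.$$
Pass to the limit, let $\varepsilon\to0$ and $w\to\infty$, and take the supremum over $\pi$. ∎

### 2.3 Too few measurements

**Proposition 2.** *If $m=rk$ with $r\ge1$, then $\Lambda\le\log\log(16+R)+C\psi_k(r)$.*

**The prior.** Assume $R<\infty$, and take $k$ disjoint blocks of $N'=\lfloor N\rfloor$ coordinates. In block $j$, place the value $\mu\xi_j$ at a uniform position $I_j$. Here $\xi_j\sim\mathcal N(0,1)$, all these variables are independent, and $\mu^2=C_1N(1+R)$.

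Let $\hat I_j$ maximize $|\hat x_i|$ over block $j$, and call $j$ *located* if $\hat I_j=I_j$. An unlocated block contributes squared error at least $\mu^2\xi_j^2/2$, and $\mathbb P(|\xi_j|\le1/20)\le1/20$. For a large absolute constant $C_1$, a strategy with risk at most $1+R$ therefore locates at least $0.9k$ blocks on average. By fixing its random seed, we may assume that it is deterministic.

**Whitening.** Put $M_{tj}=\mu a_{t,I_j}$, so that $y=M\xi+z$, and write $M_j$ for the columns of $M$. Let $H$ be a uniformly random subset of $\{1,\dots,k\}$, independent of the experiment. Let $\Gamma_j$ be the lower triangular Cholesky factor of $\mathrm{Id}+\sum_{i\in H\setminus\{j\}}M_iM_i^{\mathsf T}$, and set $W_j=\Gamma_j^{-1}M_j$. The ridge regression identity, applied to the first $t$ rows, gives
$$\sum_{u\le t}W_{uj}^2=\min_{c}\Bigl\{\sum_{u\le t}\Bigl(M_{uj}+\sum_{i\in H\setminus\{j\}}c_iM_{ui}\Bigr)^2+\|c\|_2^2\Bigr\}.\tag{2.2}$$

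**Levels.** For a large absolute constant $C_2$, put
$$\gamma=C_2\min(r,k),\qquad \ell_0=\log(m\mu^2/N'),\qquad \ell_s=(2\gamma)^s\ell_0.$$
Note that $e^{\ell_0}\ge C_1m\ge2k$. Let $S$ be the largest integer $S\ge0$ with $\ell_{S+1}\le\log N'$, or $0$ if there is none. We make four definitions.

- The time $t_j(s)$ is the first $t$ with $|W_{tj}|>e^{\ell_s}$, or $\infty$ if there is none.
- A coordinate $i$ is *$s$-flagged* at time $t\le m$ if $\mu|a_{ti}|>e^{\gamma\ell_s}$, and at time $m+1$ if it is one of the $\hat I_j$.
- The pair $(j,s)$, for $0\le s\le S$, is *early* if $I_j$ is $s$-flagged at some time $t\le t_j(s)$.
- The pair $(j,s)$, for $0\le s<S$, is a *climb* if $j$ is located and neither $(j,s)$ nor $(j,s+1)$ is early.

Whether $(j,s)$ is early, or a climb, depends on $H$ only through $H\setminus\{j\}$. So in expectation, exactly half of the pairs of each kind have $j\in H$.

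**Lemma 2.** *If $S\ge r$, the expected number of early pairs is at most $kS/10$.*

*Proof.* Condition on $H$ and $(I_i)_{i\in H}$. For $j\notin H$, all the $\Gamma_j$ equal one matrix $\Gamma$, whose first $t$ rows are functions of $y_1,\dots,y_{t-1}$. Put $\tilde y=\Gamma^{-1}y$. Then $(y_u)_{u\le t}$ and $(\tilde y_u)_{u\le t}$ determine each other, and
$$\tilde y_t=\sum_{j\notin H}W_{tj}\xi_j+\tilde z_t.$$
Here $W_{tj}$ is a function of $I_j$ and $\tilde y_1,\dots,\tilde y_{t-1}$. Given $(I_j,\xi_j)_{j\notin H}$, the $\tilde z_t$ are the normalized innovations of a Gaussian linear model in $(\xi_i)_{i\in H}$ with predictable design. They are therefore i.i.d. $\mathcal N(0,1)$.

Let $P$ be the joint law of $\tilde y$ and $(I_j,\xi_j)_{j\notin H}$. Fix $s$, and let $Q_s$ be the law obtained by generating instead
$$\tilde y_t=\sum_{j\notin H:\ t_j(s)\le t}W_{tj}\xi_j+\text{independent standard Cauchy noise}.$$

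*Early pairs are unlikely under $Q_s$.* In any run, at most $\beta=m\mu^2e^{-2\gamma\ell_s}+k$ coordinates are $s$-flagged. We claim that for every $J\subset H^c$,
$$Q_s\bigl((j,s)\text{ is early for all }j\in J\bigr)\le(\beta/N')^{|J|}.$$
Fix the noise, the amplitudes, and the positions outside $J$. Given a tuple $(I_j)_{j\in J}$ for which the event occurs, list its members in the order in which they are first flagged. Given an initial part of this list, simulate the run in which the other members contribute nothing. No member affects an observation before it is flagged, so the simulation is correct until the next member is flagged. That member is thus one of at most $\beta$ coordinates determined by the initial part. There are at most $\beta^{|J|}$ such tuples, which proves the claim.

Let $Z_s$ count the early pairs $(j,s)$ with $j\notin H$. The choice of $\ell_0$ and $S$ gives $e^{\gamma\ell_s}\beta/N'\le2$, so
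$$\mathbb E_{Q_s}e^{\gamma\ell_sZ_s}\le(1+e^{\gamma\ell_s}\beta/N')^k\le3^k.$$
By the Donsker–Varadhan inequality,
$$\mathbb E_PZ_s\le\frac{K(P,Q_s)+k\log3}{\gamma\ell_s}.\tag{2.3}$$

*The divergences are small.* Let $w_{ts}\le e^{\ell_s}$ be the largest $|W_{tj}|$ among $j\notin H$ with $t_j(s)>t$, or $0$ if there is no such $j$. The terms omitted at time $t$ sum to at most $w_{ts}\|\xi\|_1$ in modulus. Comparing the Gaussian and Cauchy densities, the log-likelihood ratio of step $t$ is at most
$$\log\pi+2\log(1+w_{ts})+2\log(1+\|\xi\|_1+|\tilde z_t|).$$
Hence $K(P,Q_s)\le Cm\log(2k)+2\,\mathbb E_P\sum_t\log(1+w_{ts})$.

For fixed $t$, each term of $\sum_s\log(1+w_{ts})/\ell_s$ is at most $2$. The whole sum is also at most $4k$, because the terms in which a given $j$ attains the maximum are bounded by a geometric series. Summing (2.3) and using $S\ge r$, we get
$$\sum_{s=0}^S\mathbb E_PZ_s\le\frac{Cm\min(S+1,k)}\gamma\le\frac{2CkS\min(r,k)}{\gamma}\le\frac{kS}{20}$$
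for $C_2$ large. Double this to include $j\in H$. ∎

**Lemma 3.** *At most $2m(\log_2k+2)$ climbs have $j\in H$.*

*Proof.* For a climb $(j,s)$, write $t_0=t_j(s)$, $t_1=t_j(s+1)$ and $h=e^{\gamma\ell_s}$. By definition,
$$t_1\le m,\qquad |M_{tj}|\le h\ \text{ for }t\le t_0,\qquad |W_{t_1j}|>h^2.$$
Taking $c=0$ in (2.2) gives $|W_{tj}|\le\sqrt m\,h<h^2$ for $t\le t_0$, so $t_0<t_1$.

Assign the climb to the smallest dyadic subinterval $\Omega$ of $\{1,\dots,2^{\lceil\log_2m\rceil}\}$ that contains $t_0$ and $t_1$. Then $(t_0,t_1]$ contains the first point of the right half of $\Omega$. For fixed $j$ the intervals $(t_0,t_1]$ are disjoint, so $\Omega$ receives at most one climb from each $j$.

Suppose that $\Omega$ receives climbs from $|\Omega|+1$ indices $i\in H$, with corresponding values $h_i$. Some nontrivial combination $\sum_ic_iM_i$ of these columns vanishes on the rows in $\Omega$. Choose $j$ to maximize $|c_j|h_j$, and normalize so that $c_j=1$. Then $|c_i|\le h_j$ for all $i$, and the combination is at most $kh_j$ in modulus on each row before $\Omega$. Now (2.2), at the time $t_1$ of the climb of $j$, gives
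$$h_j^4<mk^2h_j^2+kh_j^2.$$
This is false, since $h_j\ge(C_1m)^2$ and $k\le m$.

So each interval of length $d$ receives at most $\min(d,k)$ climbs with $j\in H$. There are at most $2m/d$ such intervals. Sum over $d=2,4,8,\dots$ ∎

*Proof of Proposition 2.* Each early pair excludes at most two climbs. If $S\ge r$, Lemma 2 shows that the expected number of climbs is at least $0.7kS$, and Lemma 3 then gives $S\le Cr\log(2k)$. This bound is trivial if $S<r$. Therefore
$$\log N'<\ell_{S+2}\le(2\gamma)^{Cr\log(2k)}\log\bigl(2C_1m(1+R)\bigr).$$
Take logarithms and use $\log\log(16m)\le C\psi_k(r)$. ∎

*Proof of Theorem 1(ii).* If $m<k$, put independent $\mathcal N(0,\mu^2)$ entries on a fixed support of size $k$. The posterior covariance always has an eigenvalue $\mu^2$, so $R=\infty$.

If $k\le m\le cm_0$, then $r_0\ge1/c$, so $\Lambda>\psi_k(r_0-1)$ is large when $c$ is small. Since $\psi_k(r)/r$ is nondecreasing, $\psi_k(m/k)\le2c\Lambda$. Proposition 2 gives $\log\log(16+R)\ge0.6\Lambda$, and the claim follows. ∎

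## 3 Strategies that Attain the Limits

In this section $1\le k\le n$, and $x_T$ denotes $x$ with its entries outside $T$ set to zero. We first drop the constraint $\|a_t\|_2\le1$ and keep track of the *energy* $\sum_t\|a_t\|_2^2$ instead.

**Proposition 3.** *There is a strategy that always uses at most $Cm_0$ measurements and energy at most $Ck$, and returns a set $T$ with $|T|\le Ck$, such that $\mathbb E\|x_{T^c}\|_2^2\le Cn$ for every $k$-sparse $x$.*

The strategy first isolates the nonzeros in separate sets, and then searches these sets together. Amplitudes are unbounded, so the probability of missing an entry must decay with its size.

### 3.1 Labels and sketches

To *label* a set $V$ with $M$ labels, give each label $\lceil2|V|/M\rceil$ seats, and place the elements of $V$ in distinct seats uniformly at random. Each label is then used at most $\lceil2|V|/M\rceil$ times. Given the seats of all other elements, an element receives a specified label with probability at most $2/M$.

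Let $v\in\mathbb R^d$ consist of linear functionals of $x$. A *$q$-sketch* of $v$ is $Gv+z$, where $G$ is a $(3q+2)\times d$ standard Gaussian matrix. For $|J|=q$, let $\operatorname{res}(J)$ be the squared distance from the sketch to the span of the columns in $J$, divided by $2q+2$. It is distributed as
$$(1+\|v_{J^c}\|_2^2)\,\chi^2_{2q+2}/(2q+2).$$
We redraw $G$ until the energy is at most twice its mean, which at most doubles any probability. Since $\mathbb P(\chi^2_\nu\le\nu/t)\le(e/t)^{\nu/2}$, we have
$$\mathbb P\Bigl(\exists J:\ \operatorname{res}(J)\le\frac{1+\|v_{J^c}\|_2^2}t\Bigr)\le2\binom dq\Bigl(\frac et\Bigr)^{q+1}.\tag{3.1}$$

**Lemma 4.** *With $O(k)$ measurements and energy $O(k)$, one can find $T_0$ with $|T_0|\le3k$ and $\mathbb E\|x_{T_0^c}\|_2^2\le CnN^2$.*

*Proof.* Take a $k$-sketch of $x/\sqrt n$, and let $J$ minimize $\operatorname{res}$. A fixed set containing the support has residual above $\sqrt t$ with probability at most $2/\sqrt t$. Together with (3.1) and $\binom nk\le(eN)^k$, this gives
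$$\mathbb P(\|x_{J^c}\|_2^2>nt)\le8t^{-1/2}\qquad\text{for }t\ge e^4N^2.$$
Let $T_0$ be the union of three independent copies of $J$, and integrate the tail. ∎

### 3.2 Isolating the nonzeros

Let $D_1$ be a large absolute power of two, and let $D_{s+1}=D_s^2$. Let $S$ now denote the first index with $D_S\ge N$. Then $S\le C\Lambda\le Cm_0$.

Initially all coordinates are *active*. Run the following round for $D=D_S,\dots,D_1$, in that order.

1. Label the active coordinates so as to form $\lceil k/D\rceil$ groups of $D^2$ buckets each. Every bucket has at most $2N$ elements. Apply steps 2 and 3 to each group in turn.
2. Let $v$ be the vector of bucket sums of $x$ in the group. For $q=0,1,2,4,\dots,D^2$, take a fresh $q$-sketch of $v/\sqrt{ND^4}$, until some $J$ has $\operatorname{res}(J)\le D$. Select the buckets in that $J$, or none if this never happens. The last $q$ tried is the *load* of the group.
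3. Test each selected bucket $V$ with one measurement, rescaled to $\hat v=\sum_{i\in V}g_ix_i+\sqrt N Dz$, where the $g_i$ are independent and uniform on $[1,2]$. If $|\hat v|\ge\sqrt ND^4$, *retain* $V$, record its *level* $D$, and deactivate its coordinates. On $V$, define $\xi_i=x_i/|\hat v|$.

Stop altogether if the total load is about to exceed $11k$. At most $11k$ disjoint sets are retained. The number of measurements is $O(k+S)$. A round has energy $O(k/D^2)$, so the total energy is $O(k)$.

Write $k_V$ for the number of nonzeros in $V$.

**Lemma 5.** *(a) If $x_i^2\ge ND_s^9$, then with probability at least $1-C/D_s$, the index $i$ is the only nonzero of a retained set of level at least $D_s$, and $1/4\le|\xi_i|\le2$.*

*(b) Over retained sets, $\mathbb E\sum_Vk_V^2\le Ck$ and $\mathbb E\,\#\{V:\|\xi_V\|_1>t\}\le Ck/t$ for all $t>0$.*

*Proof.* At first, ignore the cap on the load. In a round with parameter $D$, the expected number of pairs of nonzeros sharing a bucket is at most $k/D$. A given nonzero belongs to such a pair with probability at most $2/D$.

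Call a bucket *heavy* if its squared sum exceeds $ND^2$. If $J$ contains all heavy buckets of a group, then $\|v_{J^c}\|_2^2\le ND^4$. By the upper tail of $\chi^2$, except with probability $D^{-3}$, the group makes a selection and its load is at most twice its number of heavy buckets. By (3.1) with $t=D^3$, the probability that it selects a $J$ with $\|v_{J^c}\|_2^2\ge ND^8$ is at most
$$2\sum_qD^{2q}(e/D^3)^{q+1}\le C/D.$$

Thus, for a given active nonzero $i$, the following all hold except with probability $C/D$:

- it is the only nonzero in its bucket;
- its bucket is selected if $x_i^2\ge ND^8$;
- the test of its bucket, if made, has $|z|\le D$.

In that case it is retained if $x_i^2\ge ND^9$, and $1/4\le|\xi_i|\le2$ whenever it is retained. A union bound over the rounds $S,\dots,s$ proves (a) without the cap.

We now bound the load. In round $s'$, the number of heavy buckets is at most the number of colliding pairs plus the number of active $i$ with $x_i^2>ND_{s'}^2$. In round $S$ there are at most $k$ such $i$. In a later round, each such $i$ is of one of two kinds.

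- It has $ND_{s'}^2<x_i^2<ND_{s'}^{18}$. For a given $i$, this holds for at most four values of $s'$.
- It has $x_i^2\ge ND_{s'+1}^9$ and has survived round $s'+1$. This has probability at most $C/D_{s'+1}$.

Groups whose load exceeds twice their number of heavy buckets contribute expected load at most $k/D_{s'}$. So the total load of rounds $S,\dots,s$ is at most $10k+Y$, where $Y\ge0$ and $\mathbb EY\le Ck/D_s$. The cap interrupts these rounds with probability at most $C/D_s$, which proves (a).

For (b), the expected number of colliding pairs over all rounds is at most $k$. This gives the first bound. Since at most $11k$ buckets are tested, it also gives $\mathbb E\sum k_V\le Ck$, the sum being over tested buckets. Given a tested bucket that contains a nonzero, $\hat v$ has density at most $1/\max_{i\in V}|x_i|$. Hence $\mathbb P(|\hat v|<\|x_V\|_1/t)\le2k_V/t$. Sum over the tests. ∎

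### 3.3 Locating the nonzeros

We can measure $\xi$ by rescaling the sensing vectors. On a set of level $D$, this divides the energy by at least $ND^8$. Within each retained set we maintain a shrinking subset, called its *cell*.

**Readings.** For an integer base $B$, the *amplitude reading* of a cell $V$ is $B^5\sum_{i\in V}\xi_i$.

For a *location reading* with $p$ digits, label $V$ afresh with the labels $h\in\{1,\dots,B\}^p$, and put $\phi(h)=(1,h/B)$. The reading is
$$B^3\sum_{i\in V}\xi_i\,\phi(h(i))\in\mathbb R^{p+1}.$$
From a perturbed version $(Y_0,\dots,Y_p)$, obtain a label $\hat h$ by rounding the ratios $BY_l/Y_0$. The next cell is $\{i\in V:h(i)=\hat h\}$. If $\xi_i$ is the only nonzero in $V$, a direct calculation shows that
$$\text{a perturbation below }B^2|\xi_i|/5\text{ in every entry gives }\hat h=h(i).\tag{3.2}$$

**Layers.** Put
$$\rho=100+\bigl\lfloor\sqrt{\min(r_0,k)}\bigr\rfloor,\qquad \rho_u=\min(\rho,100+u),\qquad B_0=D_1,\qquad B_{u+1}=B_u^{\rho_u}.$$
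Let $U$ be the last $u\ge1$ with $B_u^{12}<4N$, or $0$ if there is none. Then $U\le\rho+C\Lambda/\log\rho$.

At layer $u\in\{1,\dots,U\}$, a cell has an amplitude reading and then a location reading, both in base $B_u$. The location reading has $p_u=12\rho_u$ digits, hence $B_{u+1}^{12}$ labels.

A set of level $D$ *enters* at the first $u\ge1$ with $B_{u-1}\ge D$, and then goes through layers $u,\dots,U$, if there are any. Beforehand, it gets one *private* location reading, measured on its own, in base $D$ with $12\rho_{u-1}^2$ digits. The choice of $u$ gives $\rho_{u-1}\le D$ and $B_u\le D^{\rho_{u-1}^2}$.

Consequently, every cell at layer $u$ results from a labelling with at least $B_u^{12}$ labels. The last labelling of each set has at least $4N$ labels, so every final cell has at most one element. The output is the union of the final cells.

**Schedule.** Pad the list of retained sets with empty sets to length $11k$, and order it uniformly at random. Let $V_{b,u}$ be the cell at layer $u$ of the set in position $b$.

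Put $L=\max(1,\lfloor\frac12\log_3k\rfloor)$, and cut the layers into $\Sigma=\lceil U/L\rceil$ consecutive *segments* of length at most $L$. Suppose that $u$ lies in segment number $g$, whose top layer is $f$. The amplitude and location readings of the pair $(b,u)$ are made at the respective times
$$b+g3^L-2\cdot3^{f-u}\qquad\text{and}\qquad b+g3^L-3^{f-u}.$$
For each $b$, these times occur in the required order. At each time, the readings that are due are superposed as follows.

- All location readings are padded with zeros and added, in one batch of $12\rho+1$ measurements.
- In each segment, the amplitude reading of the top layer is measured on its own. The other amplitude readings of that segment are added in a single measurement.

Readings that share a measurement are called *mates*.

**Decoding.** To estimate the sum of $\xi$ over $V_{b,u}$, take the measurement containing its amplitude reading. Subtract $B_{u'}^5\hat\xi_{b',u'+1}$ for each mate $(b',u')$ with $u'>u$, and divide by $B_u^5$. Call the result $\hat\xi_{b,u}$.

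Location batches are decoded at once, from the top layer down. To find $\hat h_{b,u}$, subtract $B_{u'}^3\hat\xi_{b',u'}\phi(\hat h_{b',u'})$ for each mate with $u'>u$, and round using the first $p_u+1$ entries.

This requires $\hat\xi_{b,u}$ to be available before the location reading of $(b,u)$, which we check by induction on time. A higher amplitude mate has $b'\le b-\frac43\,3^{f-u}$. That position completes the segment at time
$$b'+g3^L-1<b+g3^L-3^{f-u},$$
so $\hat\xi_{b',u'+1}$ is already known.

**Cost.** We have $L\ge c\log(2k)$ and $\log\rho\ge c\log(2\min(r_0,k))$, so $\Sigma\le Cr_0$ by the definition of $r_0$. The private, amplitude and location readings take at most
$$C\bigl(\rho^2k+\Sigma k+\rho(k+\Sigma\sqrt k)\bigr)\le Cr_0k=Cm_0$$
measurements.

Since the sets are disjoint, the energies of mates add. In terms of $\xi$, a private reading spends at most $13D^8$ per coordinate, and layer $u$ spends at most $2B_u^{10}$. The cells at layer $u$ have total size at most $11k+2nB_u^{-12}$. In terms of $x$, the energy is thus at most
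$$13k+\frac2N\sum_{u\le U}B_u^{10}\bigl(11k+2nB_u^{-12}\bigr)\le Ck.$$

**Lemma 6.** *If $x_i^2\ge ND_s^9$, then $i$ is output with probability at least $1-CD_s^{-1/2}$.*

*Proof.* Call a nonzero $\xi_j$ *weak* at layer $u$ if $|\xi_j|<B_u^{-0.1}$. Call $(b,u)$ *good* if it is not read at all, or if both of the following hold:

- $V_{b,u}$ has at most one nonzero, and that nonzero, if present, stays in the next cell;
- $\hat\xi_{b,u}$ is within $B_u^{-3.5}$ of the sum of $\xi$ over $V_{b,u}$.

A pair $(b,u)$ that is read has a *fault* if one of the following occurs.

- **F1.** $V_{b,u}$ contains two nonzeros or a weak one.
- **F2.** A lower mate of one of its readings comes from a retained set $V$ with $\|\xi_V\|_1>B_u$.
- **F3.** One of the $p_u+2$ noise variables in the measurements used to decode it exceeds $B_u$ in modulus.

Say that $(b,u)$ *relies on* its higher mates $(b',u')$ and, for amplitude mates, also on $(b',u'+1)$. We define this relation from the schedule alone, whether or not the pairs are read. A pair relies on at most three pairs in each higher layer.

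*Step 1: a pair with no fault that relies only on good pairs is good.* After subtraction, a higher mate at layer $u'$ leaves a residue of at most $B_{u'}^{-1/2}$, and these residues sum to at most $1$. Lower mates contribute at most $B_u\sum_{v<u}B_v^5\le2B_u^{1.05}$. The noise is at most $B_u$. Both readings are therefore perturbed by at most $B_u^{1.5}$. This gives the required accuracy of $\hat\xi_{b,u}$. Since $B_u^{1.5}<B_u^{1.9}/5$, (3.2) applies to a nonzero that is not weak.

*Step 2: F1 is rare.* Condition on the outcome of Section 3.2 and on the order of the sets. Two given nonzeros both lie in $V_{b,u}$ with probability at most $2B_u^{-12}$, since they must have received the same label in the preceding step.

Now let $\xi_j$ be weak at layer $u$. If $\xi_j$ were replaced by zero, the observations that determine the preceding decoded label would not depend on the label of $j$ in that step. We would then have $j\in V_{b,u}$ with probability at most $2B_u^{-12}$. Up to that moment, the energy spent on $j$ is at most
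$$13B_{u-1}^8+2\sum_{v<u}B_v^{10}\le B_u^{0.2}.$$
By (2.1) and the Cauchy–Schwarz inequality, the true probability that $j\in V_{b,u}$ is at most $(2eB_u^{-12})^{1/2}$. Hence a retained set $V$ suffers F1 at layer $u$ with probability at most $Ck_V^2B_u^{-6}$.

*Step 3: conclusion.* Condition on an outcome of Section 3.2 that satisfies Lemma 5(a), and on the position $b_*$ of the set containing $i$. This set never suffers F1 and never causes F2. Every other position holds a uniformly chosen one of the other sets. So any fixed pair at layer $v$ has a fault with probability at most
$$\frac Ck\Bigl(B_v^{-6}\sum_Vk_V^2+v\,\#\{V:\|\xi_V\|_1>B_v\}\Bigr)+\frac1{B_v}.$$
By Lemma 5(b), the expectation of this bound is at most $Cv/B_v$.

By (3.2), the private reading loses $i$ with probability at most $C/D_s$. If $i$ is lost later, then some pair $(b_*,u)$ with $B_u\ge D_s$ is not good. By Step 1, a chain of reliance leads from it to a fault at some layer $v\ge u$. Given $b_*$, there are at most $v4^v$ chains ending at layer $v$, and they are fixed by the schedule. Since $B_v\ge D_1^{100^v}$, the total probability of losing $i$ is at most
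$$\frac C{D_s}+C\sum_{v:\ B_v\ge D_s}\frac{v^24^v}{B_v}\le CD_s^{-1/2}.\qquad∎$$

### 3.4 Estimation in mean-squared error

*Proof of Proposition 3.* For a nonzero $x_i$, apply Lemma 6 with the largest admissible $s$. The probability of missing $i$ is at most
$$C\max\{(N/x_i^2)^{1/36},N^{-1/2}\}.$$
If no $s$ is admissible, this bound is trivial. Let $T$ be the union of the outputs of 36 independent runs and an independent set $T_0$ from Lemma 4. Then
$$\mathbb E\|x_{T^c}\|_2^2\le C\sum_{i:\,x_i\ne0}x_i^2\Bigl(\frac N{x_i^2}+N^{-18}\Bigr)\mathbb P(i\notin T_0)\le Cn.\qquad∎$$

*Proof of Theorem 1(i).* The lower bound is (1.2). We prove the upper bound for all $k\le n$.

Multiply the sensing vectors of Proposition 3 by $\sqrt{cm/k}$, with $c$ chosen so that the energy is at most $m/4$. This amounts to rescaling $x$, so
$$|T|\le Ck,\qquad\mathbb E\|x_{T^c}\|_2^2\le Ckn/m.\tag{3.3}$$
A vector $a$ of any norm can be simulated by $l=\lceil\|a\|_2^2\rceil$ measurements along $a/\sqrt l$. So we have used at most $m/4+Cm_0\le m/2$ measurements of the form (1.1).

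Spread the remaining measurements evenly over the coordinates in $T$. Estimate those coordinates by sample means, and the others by zero. This adds at most $C|T|^2/m\le Ckn/m$ to the expected squared error. ∎

### 3.5 The sharp constant

*Proof of Theorem 2.* By Lemma 1 and Proposition 1, only the upper bound remains. Fix $\varepsilon<1/15$, and put $\bar t=\varepsilon^{-2}$.

*A rule for all amplitudes.* Choose $A$ such that $\theta^2\mathbb P_\theta(\tau_{\varepsilon/2}<\infty)\le\varepsilon$ for $|\theta|>A$. The functions $\theta\mapsto\theta^2\mathbb P_\theta(\tau\le\bar t)$ with $\mathbb E_0\tau\le1$ form a convex family. By Pinsker's inequality, this family is equicontinuous on $[-A,A]$. The minimax theorem on a fine finite grid therefore gives a member that is at most $\kappa_\Theta+\varepsilon$ on $\Theta\cap[-A,A]$. Taking the maximum of its rule and $\tau_{\varepsilon/2}$, we obtain a rule $\tau$ with
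$$\mathbb E_0\tau\le1+\varepsilon,\qquad\theta^2\,\mathbb P_\theta(\tau\le\bar t)\le\kappa_\Theta+\varepsilon\quad\text{for all }\theta\in\Theta.$$

*Screening.* Choose $d$ with $d/k\to\infty$ and $d=o(\min(m,n))$. Split the coordinates uniformly at random into $d$ buckets of size at most $g=\lceil n/d\rceil$. Put $h=(1+5\varepsilon)d/m$.

Measure each bucket repeatedly with its indicator vector divided by $\sqrt g$. Multiplied by $\sqrt h$, these measurements are increments over time $h$ of a Brownian motion whose drift is the bucket sum divided by $\sqrt{gh}$. Interpolate with Brownian bridges, run until time $\min(\tau,\bar t)$, and keep the bucket if $\tau>\bar t$. Let $T_1$ be the union of the kept buckets. If screening would take more than $(1-2\varepsilon)m$ measurements, abort it and set $T_1=\emptyset$.

All but $k=o(d)$ buckets have zero drift. By Chebyshev's inequality, with probability $1-o(1)$ the number of measurements needed is at most
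$$(1+\varepsilon+o(1))\,d/h+d\le(1-2\varepsilon)m.$$
Also, a given nonzero shares its bucket with another one with probability $o(1)$. Hence, uniformly in $x$ and $i$,
$$x_i^2\,\mathbb P(i\notin T_1)\le(\kappa_\Theta+\varepsilon)gh+o(1)\,x_i^2,\qquad gh=(1+5\varepsilon+o(1))\frac nm.$$
By Markov's inequality, $\mathbb E|T_1|\le g\bigl(k+(1+\varepsilon)d/\bar t\bigr)\le3\varepsilon^2n$ eventually.

*Estimation.* With $\varepsilon m$ further measurements, obtain an independent set $T_2$ as in (3.3), and put $T=T_1\cup T_2$. Since $\sum_ix_i^2\mathbb P(i\notin T_2)\le Ckn/(\varepsilon m)$, independence gives
$$\mathbb E\|x_{T^c}\|_2^2\le\bigl((\kappa_\Theta+\varepsilon)(1+5\varepsilon)+o(1)\bigr)\frac{kn}m.$$
Use the last $\varepsilon m$ measurements to estimate $x_T$ by Theorem 1(i), in dimension $\max(|T|,k)$. This is allowed because $m_0$ is nondecreasing in the dimension. The expected squared error added is at most
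$$\frac{Ck\,\mathbb E\max(|T|,k)}{\varepsilon m}\le C\varepsilon\,\frac{kn}m.$$
Let $\varepsilon\to0$. ∎

*Sharpness in Theorem 3.* Let $k\to\infty$ in the regime of Theorem 2, with $\mu^2=2n/m$. Use the estimator for nonnegative signals of sparsity $k'=\lceil k+k^{2/3}\rceil$, and project it onto the ball of radius $\mu\sqrt{k'}$. The projection does not increase the error when $\|x\|_0\le k'$. Otherwise the squared error is at most $4\mu^2\|x\|_0$, which contributes $o(k\mu^2)$ in expectation. The Bayes risk is therefore at most $(2/e+o(1))k/m$. ∎

## 4 Discussion

The lower bound of [1] has the right order once $m$ exceeds a constant times $m_0$, and it is far from the truth below a smaller constant times $m_0$. Above the threshold, adaptivity removes the whole factor $\log(n/k)$ paid by nonadaptive designs, for every sparsity and uniformly over all amplitudes.

Section 2.3 also bears on stable sparse recovery. Consider an algorithm that achieves a constant-factor $\ell_2/\ell_2$ guarantee with probability $0.99$. Its rows may be taken orthonormal. On input $x+w$, with $w$ standard Gaussian, it then becomes a strategy for (1.1) whose squared error is $O(n)$ with probability $0.98$. For $\mu^2$ a large multiple of $N$, this locates $0.9k$ blocks on average, which is all that our proof uses. Together with the known $\Omega(k)$, this gives the lower bound $\Omega(m_0)$. It improves on $\Omega(k+\log\log n)$ whenever $k\to\infty$ and $k=(\log n)^{o(1)}$. Our upper bound relies on exact sparsity, and we do not claim it for that problem.

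Some questions remain. We have no closed form for $\kappa_{\mathbb R}$. Theorem 1(ii) is proved for signals of arbitrary sign, and the threshold for nonnegative signals could be smaller. Finally, the constants in Theorem 1 are very large and the sketches are decoded by exhaustive search, so a practical strategy that shares measurements in this way has yet to be designed.
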